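\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\Q{\mathbb{Q}}
\def\g{\mathfrak{g}}\def\sl{\mathfrak{sl}}\def\osp{\mathfrak{osp}}
\def\O{\mathcal{O}}\def\A{\mathcal{A}}\def\J{\mathcal{J}}\def\CC{\mathcal{C}}
\def\T{\mathsf{T}}\def\ot{\otimes}\def\la{\lambda}

\begin{document}

\title[Sharp genus bounds via twisted torsion]{Sharp genus bounds for knot polynomials of Lie superalgebras via twisted Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The knot polynomials of a Lie superalgebra of type I involve no representation of the knot group. We show that, for generic colors, their degree is nevertheless at least that of the twisted Alexander polynomials of the representations which branch off the diagonal ones at simple roots of the Alexander polynomial. This answers a question of Garoufalidis and L\'opez Neumann for two classes of knots. Their genus bound is attained, for every type I superalgebra, by a class of satellites on which the Alexander polynomial misses the genus by an unbounded amount. If the number of positive odd roots is even, it is also attained by every knot whose genus is detected by $SL(2,\C)$-torsion on the curve of characters through a simple root.
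\end{abstract}

\maketitle

\section{Introduction}

Quantum invariants of knots are easy to define, but it is usually hard to say what they measure. The situation is the opposite for twisted Reidemeister torsion. It requires a representation $\rho$ of the knot group, but as $\rho$ varies it determines the Seifert genus \cite{FV}. L\'opez Neumann \cite{LN} placed the two theories in one framework, by showing that twisted torsion is the Reshetikhin--Turaev invariant of a twisted Drinfeld double of an exterior algebra. He asked whether quantum invariants share the topological applications of torsion.

\medskip

This has led to genus bounds for many quantum invariants \cite{LNV,KT,GLN}. Let $\g$ be $\sl(m|n)$ with $m\neq n$, or $\osp(2|2n)$, and let $d$ be its number of positive odd roots. Each dominant weight $\la$ of the semisimple part $\g_0$ of the even subalgebra gives a knot polynomial $J^{\g}_{K,\la}(t,q)$. Garoufalidis and L\'opez Neumann \cite{GLN} prove that
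\begin{equation}\label{eq:GLN}
d\cdot\deg\Delta_K\ \leq\ \deg_t J^{\g}_{K,\la}\ \leq\ 2d\cdot g(K),
\end{equation}
where $\Delta_K$ is the Alexander polynomial and $\deg$ is the span. They ask \cite[Question 1.4]{GLN} whether the upper bound is always attained for some $\la$. This is clear if $\deg\Delta_K=2g(K)$, and for $\sl(2|1)$ it has been checked on all knots with at most 19 crossings \cite{GL}. The difficulty is to bound the degree from below. The left side of (\ref{eq:GLN}) comes from setting $q=1$, and this forgets everything except the abelian representations.

\medskip

The purpose of this paper is to obtain lower bounds from non-abelian representations. Let $G$ be the simply connected group with Lie algebra $\g_0$, and let $V$ be the $G$-module spanned by the negative odd root vectors. An element $x$ of the maximal torus of $G$ defines a diagonal representation $\rho_x$ of the knot group. We call $x$ \emph{tame} if the positive roots $\beta$ with $\Delta_K(x^\beta)=0$ are linearly independent and each of these $x^\beta$ is a simple zero of $\Delta_K$. Our main theorem (Theorem \ref{thm:main}) says that if $\rho$ lies on a component of the representation variety through such a $\rho_x$, then
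$$\deg_t J^{\g}_{K,\la}\ \geq\ \deg P_K^{V\circ\rho}$$
for all $\la$ outside a proper algebraic subset. Here $P_K^{V\circ\rho}(t)$ is the twisted Alexander polynomial, normalized as in \cite{LN}. Thus the color $\la$ can take the place of the representation $\rho$.

\medskip

We give two applications. Suppose first that $d$ is even. The upper bound in (\ref{eq:GLN}) is then attained whenever $SL(2,\C)$-torsion detects the genus on the curve of characters through a simple root of $\Delta_K$ (Corollary \ref{cor:SL2}). The second application holds for every $\g$. It concerns satellites of nonzero winding number whose companion and pattern link are each detected by their own Alexander polynomial, under a condition on one root (Corollary \ref{cor:sat}). For instance, iterated Mazur satellites of the trefoil have Alexander polynomial $t-1+t^{-1}$ and unbounded genus, and
$$\max_\la\ \deg_t J^{\g}_{K,\la}=2d\cdot g(K)$$
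for all of them and for all $\g$. We do not settle the question of \cite{GLN} in general. Our method needs a simple root of $\Delta_K$, so it says nothing about knots with $\Delta_K=1$.

\medskip

The proof has two parts. Each coefficient of $J^\g_{K,\la}$ is the $\g_0$-invariant of $K$ together with a ribbon graph in its complement. The classical limit of these graphs is the twisted invariant of \cite{LN}. We then show that the poles of the loop expansion force any graph with vanishing $\g_0$-invariants to vanish classically on all the components through $\rho_x$. The loop expansion and its Gaussian form are due to Rozansky \cite{R1}, who also related its denominators to irreducible connections \cite{R2}; see also \cite{BV}. The description of flat connections by pairs of triangular matrices is that of Kashaev and Reshetikhin \cite{KR}. Knot polynomials built from braided Hopf algebras are studied in \cite{GK}, and the twisted Burau description of torsion in \cite{C}.

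\medskip

The paper is organized as follows. Section \ref{sec:prelim} fixes conventions. In Section \ref{sec:loop} we construct the loop expansion of a graph in a knot complement and study it at a tame point. Section \ref{sec:main} contains the main theorem and its corollaries.

\section{Twisted Alexander polynomials and quantum supergroups}\label{sec:prelim}

We recall the twisted polynomials in Subsection \ref{subs:tw} and the superalgebra invariants in Subsection \ref{subs:super}. Subsection \ref{subs:L} explains how graphs around vertical strands are evaluated. Throughout, $q=e^h$ and modules are free over $\C[[h]]$.

\subsection{Twisted Alexander polynomials}\label{subs:tw}
Let $K$ be the closure of a braid $b$ on $s$ strands. Its group is
$$\pi=\langle \mu_1,\dots,\mu_s \mid \mu_j=b(\mu_j)\rangle,$$
where $b$ acts by the Artin automorphism. We put $\mu=\mu_1$, and let $\ell$ be the longitude commuting with $\mu$. Given $\rho:\pi\to GL(W)$, let $t\rho$ be the representation $\mu_j\mapsto t\rho(\mu_j)$, and set
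$$P_K^\rho(t)=\det\Big(1-(t\rho)\Big(\frac{\partial\, b(\mu_i)}{\partial\mu_j}\Big)\Big)_{2\leq i,j\leq s}.$$
Up to a unit, this is $\det(1-t\rho(\mu))$ times the Reidemeister torsion of the knot exterior with coefficients in $t\rho$. By \cite{LN} it is also the invariant of the twisted Drinfeld double of $\Lambda(W)$ when $\det\rho=1$. Its coefficients are regular functions of $\rho$. It is multiplicative under direct sums, and it is $\Delta_K(ct)$, up to a unit, for the character $\mu\mapsto c$.

\subsection{Superalgebras of type I}\label{subs:super}
The even part of $\g$ is an orthogonal sum $\g_{\bar0}=\g_0\oplus\C$. For $\sl(m|n)$ we have $G=SL_m\times SL_n$, and $V$ is $\C^m\ot\C^n$ up to duals. For $\osp(2|2n)$ we have $G=Sp_{2n}$ and $V=\C^{2n}$. In both cases $d=\dim V$. We write $\T\subset G$ for the diagonal torus, and use the invariant form of $\g$ to define $U_h(\g_0)$. Let $V_\la$ be its simple module of highest weight $\la$.

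Let $\CC$ be the ribbon category of weight modules over $U_h(\g_{\bar0})$ in super vector spaces. Let $Y\in\CC$ be $V_\la$ with an arbitrary character of the center, and let $M$ be the Kac module induced from $Y$. The long knot $K$, with zero framing, acts on $M$ by the scalar $J^\g_{K,\la}(t,q)$. We take $t$ to be the factor that the center contributes to the double braiding of $V$ with $Y$. It differs from the variable of \cite{GLN} by inversion and by a power of $q$ depending on $\la$, and neither change affects the degree.

We use three standard facts; see \cite{Y}, \cite[Section 2]{GLN} and \cite{Ra,M}.
\begin{enumerate}
\item[(S1)] The subalgebra generated by $U_h(\g_{\bar0})$ and the negative odd generator is the bosonization of a graded Hopf algebra $B$ in $\CC$. Modulo $h$, $B$ is the exterior algebra $\Lambda(V)$, with $V$ odd and primitive. We have $M=B\ot Y$.
\item[(S2)] On $Y\ot M\subset M\ot M$, the braiding of $U_h(\g)$ agrees with that of $\CC$. This holds because the positive odd root vectors annihilate $Y$.
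\item[(S3)] The pivots of $U_h(\g)$ and $U_h(\g_{\bar0})$ differ by an element of the center of $U_h(\g_{\bar0})$. It acts on the part of degree $k$ of $M$ by $t^{\pm d/2}$ times a power of $q$ depending only on $k$.
\end{enumerate}

\subsection{Graphs around vertical strands}\label{subs:L}
Let $W_0$ be the standard module $\C^m\oplus\C^n$ or $\C^{2n}$, with a weight basis. A $W_0$-line passing from left to right over a vertical strand gives a matrix $L^+$ with entries in $U_h(\g_0)$. Passing under gives a matrix $L^-$ \cite{FRT}. These matrices are triangular in opposite senses. Their off-diagonal entries are divisible by $h$; they raise weights for one matrix and lower them for the other. The diagonal entry of $L^\pm$ at the weight $\nu$ acts on a vector of weight $\la$ by $q^{\pm(\nu,\la)}$.

Every $U_h(\g_0)$-module is a sum of summands of tensor powers of $W_0$. Hence a ribbon graph in the complement of $s$ vertical strands evaluates to noncommutative polynomials, with coefficients in $\C[[h]]$, in the entries of $L^\pm_1,\dots,L_s^\pm$. Set $h=0$ in the coefficients and let the entries commute. The result is the classical evaluation of the graph on the flat bundle with transition matrices $L_j^+$ in front of the $j$-th strand and $L_j^-$ behind it.

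The entries satisfy two kinds of relations. The braiding of $W_0$ is the flip modulo $h$, so the third Reidemeister move shows that the commutator of two entries is $h$ times a polynomial in the entries. The diagonal parts of $L^+$ and $L^-$ are mutually inverse, and coupons slide across the strand. Applied to the tensors defining $G$, this gives relations which at $h=0$ say that $(L^+,L^-)$ is a pair of opposite triangular elements of $G$ with inverse diagonals. We call the latter the \emph{group relations}.

\section{The loop expansion at a root of the Alexander polynomial}\label{sec:loop}

This section involves only $\g_0$. In Subsections \ref{subs:alg} and \ref{subs:class} we describe the insertion of graphs into a knot complement by generators and relations. We derive the loop expansion from these relations in Subsection \ref{subs:loop}. The key result is Proposition \ref{prop:tame}.

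\subsection{The algebra of insertions}\label{subs:alg}
Let $\O=\C[\T]$, let $z$ be the tautological point of $\T$, and put $x=z^2$. The substitution $z=q^\la$ means $z^\nu=q^{(\nu,\la)}$ for all weights $\nu$.

For each strand $j$ and each entry $l$ of the triangular matrices $L_j^\pm$, introduce two letters $l^{\rm top}$ and $l^{\rm bot}$. From a diagonal letter of $L^\pm_j$ at the weight $\nu$, subtract $z^{\pm\nu}$. We denote the resulting letters by $y$, and we let $\A$ be the free $\O[[h]]$-algebra on them. It is graded by the root lattice, and we call this grading the \emph{weight}. We also filter it by \emph{degree}, with $\deg y=1$ and $\deg h=2$. The \emph{symbol} $\sigma(c)\in\O[y]$ of $c\in\A$ is obtained by setting $h=0$ and letting the letters commute.

Fix a dominant weight $\la$ and put $z=q^\la$. Then $\A$ acts on ${\rm End}(V_\la^{\ot s})$, with top letters acting by left multiplication and bottom letters by right multiplication. Each letter acts by an operator divisible by $h$. For an endomorphism $A$, take the quantum trace over the strands $2,\dots,s$, and let $\Phi_\la(A)$ be the diagonal entry of the result at the highest weight vector. Let $b_\la$ be the operator of the braid. Then $\Phi_\la(b_\la)$ is a framing factor times $J_\la$, the $\g_0$-invariant of the long knot $K$ with zero framing. It is $1$ modulo $h$. We define
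$$F_\la(c)=\Phi_\la(c\cdot b_\la)/\Phi_\la(b_\la)\in\C[[h]].$$

The complement of the long knot is obtained from a horizontal slab above the braid by attaching handles of index at least two. So any ribbon graph in the complement can be isotoped into this slab, where it defines an element $c\in\A$. If the graph is closed, then $c$ has weight zero and $J_\la F_\la(c)$ is the invariant of $K$ together with the graph.

Let $X_j$ be the matrix of a $W_0$-line running along the loop $\mu_j$, and let $b(X_j)$ be the word $b(\mu_j)$ in these matrices. We consider three lists of elements of $\A$.
\begin{enumerate}
\item[(C)] The commutation relations $[y,y']-h\,p_{yy'}$, with $p_{yy'}\in\A$. They act by zero.
\item[(L)] The group relations, and the entries of $b(X_j)^{\rm top}-X_j^{\rm bot}$. They annihilate $b_\la$, by isotopy invariance.
\item[(R)] For each entry $l$ on a strand $j\geq2$, the element $l^{\rm top}-q^kl^{\rm bot}$, where $q^k$ is the factor by which the pivot conjugates $l$. On the first strand, the lowering top letters, the raising bottom letters and all diagonal letters. For each $g$ in this list, $\Phi_\la(g\cdot A)=0$ for every $A$.
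\end{enumerate}
Let $\J$ be the sum of the two-sided ideal generated by (C), the left ideal generated by (L), and the right ideal generated by (R). Then $F_\la$ vanishes on $\J$ and on elements of nonzero weight. All the relations are homogeneous for the weight, and those in (L) and (R) have degree at least one.

Let $E$ be the free $\O$-module on the letters. Let $E_L,E_R\subset E$ be spanned by the parts of degree one of the elements of (L) and (R). For a localization $S$ of $\O$, we write $\A_S$ for the completion of $S\ot_\O\A$ in the degree filtration, and $\J_S$ for the closure of $S\ot_\O\J$.

\subsection{The classical limit}\label{subs:class}
Let $R(K)$ be the scheme of representations $\rho:\pi\to G$ with $\rho(\mu)\in\T$. For $x\in\T$, let $\rho_x$ send every $\mu_j$ to $x$. Let $Z\subset{\rm Spec}\,\O[y]$ be cut out by the symbols of (L) and (R). It contains the locus $y=0$. We write $H_K$ for the Alexander module of $K$ over $\C[t^{\pm1}]$.

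\begin{lemma}\label{lem:Z}
The assignment $\mu_j\mapsto X_j$ identifies the completed local ring of $Z$ at $(z,0)$ with that of $R(K)$ at $\rho_x$. Moreover,
$$E/(E_L+E_R)\cong\bigoplus_{\beta}\ \O\ot_{\C[t^{\pm1}]}H_K,$$
where $\beta$ runs over the roots, $t$ acts by $x^\beta$ in the summand indexed by $\beta$, and that summand has weight $\pm\beta$.
\end{lemma}

\begin{proof}
Consider a point of $Z$ at which the letters are nilpotent. The loop around all the strands is fixed by $b$, so its holonomy
$$(L_s^-\cdots L_1^-)^{-1}(L_s^+\cdots L_1^+)$$
is the same at the top and at the bottom. By uniqueness of the Gauss decomposition, so is each of the two products. By (R), the top and bottom matrices agree for $j\geq2$, and hence also for $j=1$. The relations on the first strand now say that $L_1^\pm=z^{\pm1}$. The remaining equations are $X_j=b(X_j)$, and we have $X_1=x$. Conversely, given $X_1,\dots,X_s$ infinitesimally close to $x$, the Gauss decomposition determines the pairs $L_j^\pm$ one after another. Since $z\mapsto z^2$ is \'etale, this proves the first claim.

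The module $E/(E_L+E_R)$ is the conormal module of the locus $y=0$ in $Z$. By the above, its homomorphisms to an $\O$-module $N$ are the cocycles $\pi\to\g_0\ot N$ that vanish on $\mu$, where $\pi$ acts through ${\rm Ad}\,\rho_x$. For a $\C[t^{\pm1}]$-module $N'$, the cocycles $\pi\to N'$ vanishing on $\mu$ are the homomorphisms $H_K\to N'$. Now decompose $\g_0$ into root spaces. The Cartan subalgebra contributes nothing, because $\Delta_K(1)\neq0$.
\end{proof}

Under this identification, the symbol of a closed graph is its classical evaluation on $\rho$.

\subsection{The loop expansion}\label{subs:loop}
Let $S$ be obtained from $\O$ by inverting $\Delta_K(x^\beta)$ for all roots $\beta$. Let $\omega(y,y')\in\O$ be the constant term of $p_{yy'}$, extended bilinearly.

\begin{lemma}\label{lem:loop}
There is a unique continuous $S[[h]]$-linear map $r:\A_S\to S[[h]]$ such that $F_\la(c)=r(c)|_{z=q^\la}$ for all $\la$. It vanishes on $\J_S$ and on elements of nonzero weight, and it sends elements of degree at least $k$ to multiples of $h^{\lceil k/2\rceil}$. If $r(c)\neq0$, then $F_\la(c)\neq0$ for all $\la$ outside a proper algebraic subset.

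Write $r(ee')=h\langle e,e'\rangle+O(h^2)$ for $e,e'\in E$. Then the coefficient of $h^k$ in $r(e_1\cdots e_{2k})$ is given by Wick's rule: it is the sum, over all pairings, of the product of the $\langle e_i,e_j\rangle$ over the pairs $i<j$.
\end{lemma}

\begin{proof}
Let $e=e_L+e_R$ with $e_L\in E_L$ and $e_R\in E_R$. Modulo $\J$ and terms of degree greater than $k+1$, the products $e_R\,y_1\cdots y_k$ and $y_1\cdots y_k\,e_L$ vanish. Using (C), we get
\begin{equation}\label{eq:wick}
e\,y_1\cdots y_k\ \equiv\ h\sum_{i=1}^k\omega(e_L,y_i)\,y_1\cdots\widehat{y_i}\cdots y_k
\end{equation}
modulo the same terms. By Lemma \ref{lem:Z}, $E=E_L+E_R$ over $S$. Repeated use of (\ref{eq:wick}) therefore shows that each $c\in\A_S$ is congruent modulo $\J_S$ to an element $r(c)\in S[[h]]$, and that this process does not lower the degree.

Since $\Delta_K(1)\neq0$, the substitution $z=q^\la$ maps $S$ to $\C[[h]]$. Since the letters act by multiples of $h$, the functional $F_\la$ extends continuously to $\A_S$. Thus $F_\la(c)=r(c)|_{z=q^\la}$.

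Given a nonzero element of $S[[h]]$, put $z=e^u$ and expand in $u$ and $h$. When $u=h\la$, the part of lowest total degree becomes a power of $h$ times a nonzero polynomial in $\la$. This proves the statement about generic $\la$. It also shows that $r(c)$ is determined by the values $F_\la(c)$, which gives uniqueness, linearity and the vanishing properties. Finally, (\ref{eq:wick}) gives $\langle e,y\rangle=\omega(e_L,y)$, and it is the recursion for Wick's rule.
\end{proof}

The map $r$ is determined by its values on words. It therefore extends to $\A_{S'}$ for every localization $S'$ of $\O$, with values in ${\rm Frac}(\O)[[h]]$, and the extension vanishes on $\J_{S'}$.

\subsection{Longitudes}\label{subs:long}
Let $\nu$ be a dominant weight. Color a parallel copy of the long knot by $V_\nu$, with all framings and the linking number of the copy equal to zero. Let $\ell_\nu\in\A$ be its diagonal entry at the highest weight vector of $V_\nu$. The product of the highest weight vectors of $V_\nu$ and $V_\la$ generates $V_{\la+\nu}$, so
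$$F_\la(\ell_\nu)=J_{\la+\nu}/J_\la .$$
The symbol of $\ell_\nu$ is the corresponding entry of $\rho(\ell)$, which is $\rho(\ell)^\nu$ when $\rho(\ell)\in\T$.

We use the Melvin--Morton--Rozansky theorem for semisimple Lie algebras \cite{BG}. It says that $J_\la$ is a power series in $u=h\la$ and $h$, whose value at $h=0$ is
$$\Psi=\prod_{\beta>0}\Delta_K(x^\beta)^{-1}.$$
Here $z=e^u$, and $\Delta_K$ is symmetric with $\Delta_K(1)=1$.

Let $\partial_\nu$ be the derivation of $\O$ with $\partial_\nu z^\gamma=(\nu,\gamma)z^\gamma$. Let $f=\sum a_\nu e^\nu$ be a function on $\T$ with dominant exponents, and put $\ell_f=\sum a_\nu\ell_\nu$. Let $f_k$ be the lowest homogeneous term, of degree $k$, in the Taylor expansion of $f\circ\exp$ at $0$. It is a polynomial in the weights, so we can form the operator $f_k(\partial)$ by the substitution $\nu\mapsto\partial_\nu$. The shift $\la\mapsto\la+\nu$ is the operator $e^{h\partial_\nu}$, and therefore
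\begin{equation}\label{eq:long}
r(\ell_f)=h^k\,\frac{f_k(\partial)\Psi}{\Psi}+O(h^{k+1}).
\end{equation}

\subsection{Tame points}\label{subs:tame}
Fix a tame point $x_0\in\T$ and a square root $z_0$ of it. Let $\Sigma$ be the set of positive roots $\beta$ with $\Delta_K(x_0^\beta)=0$. Let $\O_0$ be the local ring of $\T$ at $z_0$, and abbreviate $\A_0=\A_{\O_0}$ and $\J_0=\J_{\O_0}$. Since $\Sigma$ is linearly independent, the functions
$$\delta_\beta=x^\beta-x_0^\beta\qquad(\beta\in\Sigma)$$
are part of a system of coordinates at $z_0$. We use multi-indices $j\in\N^\Sigma$, and set
$$\Pi_k=\sum_{|j|\leq k}\delta^{-j}\O_0,\qquad \Pi_{-1}=0.$$

Identify the Cartan subalgebra with its dual, and write $f_k\big(\sum_{\beta\in\Sigma}s_\beta\beta\big)=\sum_j b_js^j$. The function $\Psi$ is a unit of $\O_0$ divided by $\prod\delta_\beta$, and $\partial_\nu\delta_\beta=2(\nu,\beta)x^\beta$. It follows that
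\begin{equation}\label{eq:poles}
\frac{f_k(\partial)\Psi}{\Psi}\ \equiv\ (-1)^k\sum_{|j|=k}b_j\,j!\prod_{\beta\in\Sigma}\Big(\frac{2x^\beta}{\delta_\beta}\Big)^{j_\beta}\pmod{\Pi_{k-1}}.
\end{equation}

\begin{proposition}\label{prop:tame}
Let $c\in\A_0$ have weight zero.
\begin{enumerate}
\item If $r(c)=0$, then $c\in\J_0$.
\item If $r(c)=O(h^k)$, then the coefficient of $h^k$ in $r(c)$ lies in $\Pi_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The zeros $x_0^{\pm\beta}$ of $\Delta_K$ are simple. By Lemma \ref{lem:Z}, the module $E/(E_L+E_R)$ is therefore generated over $\O_0$ by linear forms $v_{\pm\beta}$ of weight $\pm\beta$, for $\beta\in\Sigma$, and $\delta_\beta v_{\pm\beta}\in E_L+E_R$. Order $\Sigma$ and put
$$n^j=\prod_{\beta\in\Sigma}v_\beta^{j_\beta}v_{-\beta}^{j_\beta}.$$

\smallskip\noindent\emph{Step 1: a normal form.} We claim that an element of weight zero and degree at least $2k-1$ is congruent, modulo $\J_0$ and terms of degree greater than $2k$, to a sum
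\begin{equation}\label{eq:normal}
\sum_{|j|\leq k}c_j\,h^{k-|j|}\,n^j,
\end{equation}
where each $c_j\in\O_0$ is either zero or outside the ideal $(\delta_\beta: j_\beta>0)$.

Work in a fixed degree, modulo $\J_0$ and higher degrees, by descending induction on the number of letters. By (C), permuting the factors of a word changes it by $h$ times words with two letters fewer. By (\ref{eq:wick}), a word with a factor in $E_L+E_R$ is itself a combination of such terms. So we are reduced to ordered words in the $v_{\pm\beta}$. Since $\Sigma$ is linearly independent, those of weight zero are the $n^j$, and they have even length. Finally, if $c_j\in(\delta_\beta:j_\beta>0)$, then $c_jn^j$ is a sum of words with a factor $\delta_\beta v_\beta\in E_L+E_R$, and it can be reduced further. This proves the claim.

\smallskip\noindent\emph{Step 2: the leading term.} As $\delta_\beta v_\beta\in E_L+E_R$ over $\O_0$, we have $\langle v_\beta,v_{-\beta}\rangle=\kappa_\beta/\delta_\beta$ with $\kappa_\beta\in\O_0$. Two linear forms pair to zero unless their weights are opposite. By Wick's rule, the coefficient of $h^k$ in the value of $r$ on (\ref{eq:normal}) is
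\begin{equation}\label{eq:lead}
\sum_{|j|\leq k}c_j\,j!\,\kappa^j\,\delta^{-j}.
\end{equation}

\smallskip\noindent\emph{Step 3: each $\kappa_\beta$ is a unit.} Let $\nu$ be strictly dominant. We have $r(\ell_\nu-1)=O(h)$, so $\ell_\nu-1$ has degree at least one, and Step 1 applies with $k=1$. Compare (\ref{eq:lead}) with (\ref{eq:long}) and (\ref{eq:poles}) for $f=e^\nu-1$. We find elements $c_\beta\in\O_0$ with
$$\sum_{\beta\in\Sigma}\frac{c_\beta\kappa_\beta}{\delta_\beta}\ \equiv\ -\sum_{\beta\in\Sigma}\frac{2(\nu,\beta)x^\beta}{\delta_\beta}\pmod{\O_0}.$$
Hence $c_\beta\kappa_\beta\equiv-2(\nu,\beta)x^\beta$ modulo $\delta_\beta$. The right side is a unit, so $\kappa_\beta$ is one too.

\smallskip\noindent\emph{Step 4: independence.} Suppose that some $c_j$ is nonzero, and choose such a $j$ maximal for the componentwise order. Expand in Laurent series in our coordinates at $z_0$. The series $c_j\kappa^j$ contains a monomial divisible by no $\delta_\beta$ with $j_\beta>0$. So the $j$-th term of (\ref{eq:lead}) contains a monomial whose denominator is exactly $\delta^j$. Such a monomial can occur in the $j'$-th term only if $j'\geq j$. Therefore (\ref{eq:lead}) is nonzero.

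\smallskip
Now let $r(c)=O(h^k)$. Apply Steps 1 and 4 in the degrees $0,2,\dots,2k-2$ in turn. They show that $c$ is congruent modulo $\J_0$ to an element of degree at least $2k-1$. Then (2) follows from (\ref{eq:lead}). Letting $k$ tend to infinity gives (1).
\end{proof}

We call $x\in\T$ \emph{regular} if $x^\beta\neq1$ for all roots $\beta$. If $\rho(\mu)$ is regular, then $\rho(\ell)\in\T$, since the two commute.

\begin{corollary}\label{cor:tame}
Let $x_0$ be tame.
\begin{enumerate}
\item If $c\in\A$ has weight zero and $r(c)=0$, then $\sigma(c)$ vanishes in the completed local ring of $R(K)$ at $\rho_{x_0}$.
\item Suppose that $x_0$ is also regular. Let $f$ be a function on $\T$ whose lowest Taylor term $f_k$ is not identically zero on the span of $\Sigma$. Then $f(\rho(\ell))$ is not identically zero on some irreducible component of $R(K)$ through $\rho_{x_0}$.
\end{enumerate}
\end{corollary}

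\begin{proof}
The symbols of the elements of $\J_0$ form the ideal of $Z$ in $\O_0[[y]]$. So (1) follows from Proposition \ref{prop:tame} and Lemma \ref{lem:Z}.

If (2) fails, then a power of $f(\rho(\ell))$ is zero in the local ring at $\rho_{x_0}$. Replace $f$ by this power, and multiply it by a monomial to make its exponents dominant. The hypothesis on the lowest term is preserved. Now $\sigma(\ell_f)$ lies in the ideal of $Z$, so $\ell_f\equiv hc$ modulo $\J_0$ for some $c\in\A_0$ of weight zero. By Proposition \ref{prop:tame}(2), the coefficient of $h^k$ in $r(\ell_f)=h\,r(c)$ lies in $\Pi_{k-1}$. This contradicts (\ref{eq:long}) and (\ref{eq:poles}), because some $b_j$ is nonzero.
\end{proof}

\section{Genus bounds via twisted torsion}\label{sec:main}

In Subsection \ref{subs:lift} we write $J^\g_{K,\la}$ as an insertion in the sense of Section \ref{sec:loop} and compute its symbol. The main theorem follows in Subsection \ref{subs:main}. The last two subsections give the applications.

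\subsection{A graph whose symbol is the torsion}\label{subs:lift}

\begin{lemma}\label{lem:lift}
There are $\tau\in\A[t^{\pm1}]$ of weight zero and $e\in\frac12\mathbb{Z}$, both independent of $\la$, such that
$$J^\g_{K,\la}(t,q)=t^{e}\,J_\la\,F_\la(\tau).$$
The symbol of $\tau$ at $\rho$ is $P_K^{V\circ\rho}(t)$, up to sign, a fixed power of $t$, and the substitution $t\mapsto t^{-1}$.
\end{lemma}

\begin{proof}
Consider the map
$$\theta:B\ot Y\ot M\to M\ot M,\qquad a\ot w\mapsto a\cdot w .$$
By (S1), it is built from the coproduct and product of $B$ and from braidings of $\CC$. It is invertible, and its inverse is built in the same way with the antipode added. The braiding $c$ of $M\ot M$ is $B$-linear. By (S2), it follows that
\begin{equation}\label{eq:c}
c=(\text{action of }B\text{ on }M\ot M)\circ({\rm id}_B\ot c^{\CC}_{Y,M})\circ\theta^{-1}.
\end{equation}
So $c$ is the value in $\CC$ of a crossing of two $Y$-lines together with a $B$-colored graph around them, and the graph does not depend on $Y$. The same holds for $c^{-1}$, which is $B$-linear and agrees with $(c^\CC_{Y,M})^{-1}$ on $M\ot Y$.

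Close the strands $2,\dots,s$, and cap the two ends of the remaining $B$-line with the unit and the counit. We obtain the long knot colored by $Y$, with a closed $B$-colored graph in its complement. By (S3), the change of pivot contributes a power of $t^{1/2}$ and coupons that are the identity modulo $h$.

We now separate the center from $\g_0$. At a crossing of two $B$-lines, the center contributes a power of $q$. At a crossing of $Y$ with the part of degree $k$ of $B$, it contributes $t^{\pm k/2}$. Its contributions at the crossings of $Y$ with itself are cancelled by the framing correction, which otherwise consists of the framing factor of $V_\la$ and a power of $t^{1/2}$. Moving the graph into the slab gives $\tau$ and the first formula.

The symbol is the classical evaluation of the graph. Here $B$ becomes $\Lambda(V)$, and the $B$-lines are transported by the flat bundle $t(V\circ\rho)$. This is the setting of \cite{LN}, but we can compute directly. Trivialize the bundle by transport in front of the strands, and let $A$ be the holonomy around the overcrossing strand. All the maps in (\ref{eq:c}) are now homomorphisms of exterior algebras. So $c$ is induced by a linear endomorphism of $V\oplus V$. It fixes $(v,v)$, by $B$-linearity, and it sends $(0,v')$ to $(Av',0)$, by (S2). It is therefore
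$$(v,v')\mapsto\big((1-A)v+Av',\ v\big).$$

Compare this with the rule for a cocycle $u$ with values in $t(V\circ\rho)$. At a crossing with relation $\mu_{\rm out}=\mu_{\rm over}\mu_{\rm in}\mu_{\rm over}^{-1}$, we have
$$u(\mu_{\rm out})=(1-\mu_{\rm out})u(\mu_{\rm over})+\mu_{\rm over}u(\mu_{\rm in}).$$
The substitution $u(\mu_i)=(1-\mu_i)v_i$, which is invertible over $\C(t)$, turns this into the map above. So the braid acts by the exterior powers of a matrix that is conjugate to its Fox Jacobian by a block diagonal matrix. The supertrace over the strands $2,\dots,s$, with the unit and the counit on the first strand, is the determinant of $1$ minus the corresponding principal submatrix. This is $P_K^{V\circ\rho}(t)$. Other orientation conventions change it only by the stated operations, since $\det(V\circ\rho)=1$.
\end{proof}

\subsection{Main theorem}\label{subs:main}

\begin{theorem}\label{thm:main}
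Let $\g$ be $\sl(m|n)$ with $m\neq n$, or $\osp(2|2n)$. Let $K$ be a knot and let $x_0\in\T$ be tame for $K$. If $\rho$ lies on an irreducible component of $R(K)$ that contains $\rho_{x_0}$, then
$$\deg_tJ^\g_{K,\la}\ \geq\ \deg P_K^{V\circ\rho}$$
for all dominant weights $\la$ outside a proper algebraic subset.
\end{theorem}

\begin{proof}
Write $\tau=\sum_i\tau_it^i$. By Lemma \ref{lem:lift}, the symbols $\sigma(\tau_i)$ are the coefficients of the twisted polynomial, up to sign and a shift or reflection of the index. In particular they are regular functions on $R(K)$.

Suppose that $\sigma(\tau_i)$ is nonzero at $\rho$. Then it is not identically zero on a component through $\rho_{x_0}$, so it is nonzero in the completed local ring at that point. By Corollary \ref{cor:tame}(1), $r(\tau_i)\neq0$. By Lemma \ref{lem:loop}, $F_\la(\tau_i)\neq0$ for $\la$ outside a proper algebraic subset. For such $\la$, the coefficient of $t^{i+e}$ in $J^\g_{K,\la}$ is nonzero. Apply this to the largest and the smallest such $i$.
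\end{proof}

When $\Sigma$ is empty, the theorem gives the lower bound in (\ref{eq:GLN}) for generic $\la$. To go further, we need enough roots to move every weight of $V$.

\begin{lemma}\label{lem:roots}
There is a linearly independent set $\Sigma$ of positive roots of $\g_0$ with the following properties.
\begin{enumerate}
\item No weight of $V$ is orthogonal to all of $\Sigma$.
\item If $d$ is even, the span of $\Sigma$ contains no other positive root. The root subgroups of $\Sigma$ commute, and under the diagonal homomorphism $\iota:SL_2\to G$ that they define, $V$ is a sum of $d/2$ standard modules.
\item If $d$ is odd, the span of $\Sigma$ contains exactly one other positive root, which is the sum of two elements of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sl(m|n)$ with $d=mn$ even, we may assume that $m$ is even. Take the roots $\varepsilon_1-\varepsilon_2,\ \varepsilon_3-\varepsilon_4,\dots,\varepsilon_{m-1}-\varepsilon_m$. If $mn$ is odd, we may assume that $m\geq3$. Divide $\{1,\dots,m\}$ into consecutive pairs and one triple, and take the simple roots inside the blocks. For $\osp(2|2n)$, take $\varepsilon_1-\varepsilon_2,\ \varepsilon_3-\varepsilon_4,\dots$, together with $2\varepsilon_n$ if $n$ is odd. The three properties are immediate.
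\end{proof}

Let $\alpha$ be a simple root of $\Delta_K$. If $d$ is odd, assume also that $\Delta_K(\alpha^2)\neq0$. Consider the set of $x\in\T$ with $x^\beta=\alpha$ for all $\beta\in\Sigma$. A root outside the span of $\Sigma$ is nonconstant on each component of this set. So a generic point of each component is tame, and its set of positive roots with $\Delta_K(x^\beta)=0$ is exactly $\Sigma$.

\subsection{Curves of $SL(2,\C)$-characters}
Let $\alpha$ be a simple root of $\Delta_K$. Heusener, Porti and Su\'arez \cite{HPS} show that the character of the diagonal representation $\mu\mapsto{\rm diag}(\alpha^{1/2},\alpha^{-1/2})$ lies on exactly one irreducible component of the character variety that contains irreducible characters. This component is a curve, which we denote by $C_\alpha$. Let $d_\alpha$ be the maximum of $\deg P_K^\rho$ over $C_\alpha$. It is attained on a dense open set.

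\begin{corollary}\label{cor:SL2}
If $d$ is even, then $\deg_tJ^\g_{K,\la}\geq\frac d2\,d_\alpha$ for all $\la$ outside a proper algebraic subset. In particular, if $d_\alpha=4g(K)$, then
$$\deg_tJ^\g_{K,\la}=2d\cdot g(K)$$
for these $\la$. For $\g=\sl(2|1)$, this excludes only finitely many colors.
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:tame}(2) to $G=SL_2$. It gives a component $R_\alpha$ of representations, through the diagonal one, on which the eigenvalue of the longitude is not identically $1$. The longitude of a reducible representation has both eigenvalues equal to $1$. So the characters of $R_\alpha$ are not constant and include irreducible ones, and hence they are dense in $C_\alpha$.

Let $\Sigma$ and $\iota$ be as in Lemma \ref{lem:roots}, and let $a$ be a generic element of the identity component of $\bigcap_{\beta\in\Sigma}\ker\beta\subset\T$. It commutes with the image of $\iota$. For $\rho\in R_\alpha$, define $\tilde\rho(\mu_j)=a\,\iota(\rho(\mu_j))$. These representations form an irreducible family that contains $\rho_{x_0}$ for a tame $x_0$. The representation $V\circ\tilde\rho$ is a sum of $d/2$ copies of $\rho$, each twisted by a character. So $\deg P_K^{V\circ\tilde\rho}=\frac d2\deg P^\rho_K$. Now apply Theorem \ref{thm:main} and the upper bound in (\ref{eq:GLN}).
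\end{proof}

\begin{remark}
Suppose that $K$ is hyperbolic and that $C_\alpha$ contains a Galois conjugate of a lift of the holonomy. This holds, for example, if the irreducible characters form a variety that is irreducible over $\Q$. Then $d_\alpha=4g(K)$ whenever the hyperbolic torsion polynomial detects the genus. The latter is known for hyperbolic knots with at most 15 crossings \cite{DFJ} and for libroid hyperbolic knots \cite{AD}.

If $\Delta_K(\alpha^k)\neq0$ for $2\leq k<m$, then Theorem \ref{thm:main} also applies to the representations ${\rm Sym}^{m-1}\rho$ with $\rho\in R_\alpha$. So the degree of the $\sl(m|1)$ polynomials is at least the degree of their twisted Alexander polynomials.
\end{remark}

\subsection{Satellites}
A pattern is a two-component link $L=P\cup A$ with $A$ unknotted. Its winding number is $w={\rm lk}(P,A)$. Let $\Delta_L(u,v)$ be its Alexander polynomial, where $u$ corresponds to $P$ and $v$ to $A$. Let $\|L\|$ be the Thurston norm of the class that takes the values $1$ and $0$ on the meridians of $P$ and $A$. We say that $L$ is \emph{sharp} if $\deg_u\Delta_L=\|L\|$. Non-split alternating links are sharp \cite{OS}.

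Let $K$ be the satellite of a nontrivial knot $K'$ with pattern $L$, and assume that $w\neq0$. Then $\Delta_K(t)=\Delta_{K'}(t^w)\Delta_P(t)$. By the additivity of the Thurston norm along tori \cite{EN},
\begin{equation}\label{eq:schubert}
2g(K)-1=|w|\,(2g(K')-1)+\|L\| .
\end{equation}
The polynomial $\Delta_K$ sees $\Delta_L$ only at $v=1$, where its degree may drop. In the next proof, $v$ is an eigenvalue of the longitude of $K'$, which we are free to vary.

\begin{corollary}\label{cor:sat}
Suppose that $w\neq0$, that $L$ is sharp, and that $\deg\Delta_{K'}=2g(K')$. Suppose that $\Delta_K$ has a simple root $\alpha$ with $\Delta_{K'}(\alpha^w)=0$. If $d$ is odd, suppose also that $\Delta_K(\alpha^2)\neq0$. Then
$$\deg_tJ^\g_{K,\la}=2d\cdot g(K)$$
for all $\la$ outside a proper algebraic subset.
\end{corollary}

\begin{proof}
Take $\Sigma$ as in Lemma \ref{lem:roots}, and a generic $x_0$ with $x_0^\beta=\alpha$ for $\beta\in\Sigma$. It is tame for $K$. Since $\Delta_{K'}(t^w)$ divides $\Delta_K(t)$, the point $x_0^w$ is tame for $K'$, with the same set $\Sigma$. It is also regular: $x_0$ is generic, and $\alpha^w\neq\pm1$ because $\Delta_{K'}(\pm1)\neq0$.

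Let $D(v)\neq0$ be the product of the two extreme coefficients of $\Delta_L$ as a polynomial in $u$. Put $f(\Lambda)=\prod_\nu D(\Lambda^\nu)$, where $\nu$ runs over the weights of $V$. The lowest Taylor term of $f$ is a nonzero constant times a power of $\prod_\nu\nu$. By Lemma \ref{lem:roots}(1), it is not identically zero on the span of $\Sigma$. Corollary \ref{cor:tame}(2), applied to $K'$, gives a component $R'$ of $R(K')$ through $\rho_{x_0^w}$ on which $f(\Lambda)\not\equiv0$. Here $\Lambda\in\T$ is the image of the longitude of $K'$.

Consider the pairs $(\rho',x)\in R'\times\T$ such that $x^w$ is the image under $\rho'$ of the meridian of $K'$. They form a finite \'etale cover of $R'$. Take a component of it through $(\rho_{x_0^w},x_0)$. For a pair in this component, define a representation of the group of $L$ into $\T$ by sending the meridians of $P$ and $A$ to $x$ and $\Lambda$. It sends the longitude of $A$ to $x^w$, so it agrees with $\rho'$ on the gluing torus. We obtain an irreducible family of representations $\rho\in R(K)$ that contains $\rho_{x_0}$.

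Let $\rho$ be a generic member of the family. As $w\neq0$, the gluing torus is acyclic for $t(V\circ\rho)$. The gluing formula for torsion, together with Milnor's formula for the torsion of a link exterior \cite{T}, gives
$$\frac{P_K^{V\circ\rho}(t)}{\prod_\nu(1-tx^\nu)}\ \doteq\ \frac{P_{K'}^{V\circ\rho'}(t^w)}{\prod_\nu(1-t^wx^{w\nu})}\ \prod_\nu\Delta_L(tx^\nu,\Lambda^\nu).$$
Since $f(\Lambda)\neq0$ and $L$ is sharp, each factor of the last product has degree $\|L\|$. At the diagonal representation, $P^{V\circ\rho'}_{K'}$ is a product of $d$ rescaled copies of $\Delta_{K'}$, of total degree $2d\cdot g(K')$. So its degree is at least this large for generic $\rho'$. By (\ref{eq:schubert}),
$$\deg P_K^{V\circ\rho}\ \geq\ d\,\big(1+|w|(2g(K')-1)+\|L\|\big)=2d\cdot g(K).$$
The claim now follows from Theorem \ref{thm:main} and (\ref{eq:GLN}).
\end{proof}

\begin{example}
Let $L$ be a hyperbolic two-bridge link with linking number one, such as the link of the Mazur pattern. It is alternating, hence sharp, and $\|L\|>0$. Both of its components are unknotted. The $k$-fold iterate of the pattern has Alexander polynomial $\Delta_L^k$ and norm $k\|L\|$, so it is also sharp.

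Let $K_k$ be the satellite of the trefoil by this iterate. Then
$$\Delta_{K_k}=t-1+t^{-1},\qquad g(K_k)=1+\tfrac12k\|L\|.$$
The root $\alpha=e^{\pi i/3}$ is simple, and $\alpha^2$ is not a root. By Corollary \ref{cor:sat}, the upper bound in (\ref{eq:GLN}) is attained for every $k$ and every $\g$, while the lower bound in (\ref{eq:GLN}) stays equal to $2d$.
\end{example}

\end{document}
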